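\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\sph{\mathbb{S}}
\def\bb{\mathbb{B}}
\def\p{\partial}
\def\g{\gamma}
\def\s{\sigma}
\def\n{\nabla}
\def\<{\langle}
\def\>{\rangle}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The free boundary Guan--Li flow]{A short proof of convergence for the free boundary Guan--Li flow in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Xia that the Guan--Li type mean curvature flow deforms a star-shaped free boundary hypersurface in a ball to a spherical cap or a flat ball. The gradient bound comes from a complete square in the evolution of the support function, and the convergence comes from the Poincar\'e inequality. The argument is the same in all dimensions. It gives an exponential rate without exception, including for surfaces that enclose half of the ball.
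\end{abstract}

\subjclass[2020]{53E10, 35K59}
\maketitle

\section{Introduction}

Write $\bb^{n+1}$ for the open unit ball of $\rr^{n+1}$ and $M=\bar\sph^n_+$ for the closed upper hemisphere. We consider smooth hypersurfaces $\Sigma=x(M)\subset\bar\bb^{n+1}$ which are properly embedded, so that $\Sigma\cap\p\bb^{n+1}=\p\Sigma$. Such a hypersurface has \emph{free boundary} if its unit normal $\nu$ satisfies $\<x,\nu\>=0$ on $\p\Sigma$. Fix a unit vector $e$ and put
\[
\phi=\<x,e\>,\qquad X=\phi\,x-\tfrac12(1+|x|^2)\,e,\qquad u=\<X,\nu\>.
\]
The vector field $X$ is conformal Killing and tangent to $\p\bb^{n+1}$, and $u$ is called the support function. The \emph{enclosed domain} of $\Sigma$ is the component of $\bar\bb^{n+1}\setminus\Sigma$ containing $e$, and $\nu$ points out of it.

\begin{definition}
$\Sigma$ is {\rm star-shaped} with respect to $e$ if $u>0$ on $\Sigma$.
\end{definition}

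Wang and Xia \cite{WX} introduced the flow
\begin{equation}\label{flow}
\left\{
\begin{aligned}
\p_tx&=(n\phi-Hu)\,\nu&&\text{in }M\times[0,T),\\
\<x,\nu\>&=0&&\text{on }\p M\times[0,T),
\end{aligned}
\right.
\end{equation}
of properly embedded hypersurfaces $\Sigma_t=x(M,t)$, where $H$ is the mean curvature. It is the free boundary analogue of the flow of Guan--Li \cite{GL}. The expected limits are the spherical caps and the flat ball
\[
C_r^\pm(e)=\{x\in\bar\bb^{n+1}:|x\pm\sqrt{r^2+1}\,e|=r\},\qquad
C_\infty(e)=\{x\in\bar\bb^{n+1}:\phi=0\}.
\]
We prove the following.

\begin{theorem}\label{main}
Let $n\ge1$, and let $x_0:M\to\bar\bb^{n+1}$ be a properly embedded free boundary hypersurface which is star-shaped with respect to $e$. Then \eqref{flow} has a unique solution with $x(\cdot,0)=x_0$, and it exists for all $t\ge0$. As $t\to\infty$, it converges, exponentially fast in every $C^k$ norm, to the hypersurface among $C_r^\pm(e)$, $C_\infty(e)$ that encloses the same volume as $x_0$.
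\end{theorem}

For $n\ge2$ this is \cite[Theorem 1.1]{WX}, except that no rate is obtained there when $n=2$ and the enclosed volume is half that of the ball. The proof in \cite{WX} writes $\Sigma_t$ as a graph and estimates the gradient by Bernstein's method, which gives decay for $n\ge3$. For $n=2$ it goes on to show that $\Sigma_t$ becomes umbilical, using a second order Minkowski formula and the monotonicity of area. It then returns to the gradient computation twice, once for the convergence and once for the rate.

We replace these steps by two observations. First, the curvature terms in the evolution of $u$ form a complete square:
\begin{equation}\label{key}
(\p_t-u\Delta)u=H\<X,\n u\>+\sum_{i=1}^n(u\kappa_i-\phi)^2-n\<X,e\>+2nu\<e,\nu\>,
\end{equation}
where $\kappa_i$ are the principal curvatures. Since $-\<X,e\>$ is positive away from $\pm e$, a small minimum of $u$ must increase. Second, the speed in \eqref{flow} is the divergence of the tangential part of $X$. The equation for the graph is therefore a conservation law, which can be written down without computing any curvature. Once $u$ is bounded below, one integration by parts and the Poincar\'e inequality give exponential convergence. The only other tools are interpolation and the classical theory of uniformly parabolic equations, both of which are also used in \cite{WX}.

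We now indicate the origin of the ingredients and some related work. Our coordinates are those of \cite{WX}, written with a logarithmic radius (see also Lambert--Scheuer \cite{LS}), and the $C^0$ estimate is the same as there. Bounding the gradient through the support function is a familiar idea. For closed hypersurfaces it was applied to flows of this type by Guan--Li--Wang \cite{GLW} and Li--Pan \cite{LP}, together with an upper bound for $H$, which is not needed here. Mei--Wang--Weng \cite{MWW} bound the support function for capillary hypersurfaces in a half-space. In the ball, the Hessian of $u$ and its boundary derivative are known from \cite{SWX,WX19}; we derive what we need. The energy in Section 4 is a relative entropy of the kind commonly used for nonlinear diffusion equations. The theorem of Wang--Xia was extended to a range of contact angles by Wang--Weng \cite{WW} and to space forms by Mei--Weng \cite{MW}. Hu--Wei--Yang--Zhou \cite{HWYZ} treated convex capillary hypersurfaces, obtaining the lower bound for $u$ from convexity and identifying the limit through Minkowski formulas.

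Section 2 derives the conservation law. Section 3 contains the proof of \eqref{key} and the $C^0$ and $C^1$ estimates. Theorem \ref{main} is proved in Section 4.

\section{A scalar flow in conservation form}

Let $D$ be the Euclidean derivative. On a hypersurface, $\n$ and $\Delta$ refer to the induced metric, $\top$ denotes the tangential part, and $\tau_1,\dots,\tau_n$ is an orthonormal basis at a point with $D_{\tau_i}\nu=\kappa_i\tau_i$. For every vector $Z$,
\begin{equation}\label{DX}
\begin{gathered}
D_ZX=\phi Z+\<Z,e\>x-\<Z,x\>e,\qquad \<D_ZX,Z\>=\phi|Z|^2,\\
D^2X(Z,Z)=2\<Z,e\>Z-|Z|^2e.
\end{gathered}
\end{equation}
As $X^\top=X-u\nu$, it follows that
\begin{equation}\label{speed}
\dv_\Sigma X^\top=n\phi-Hu.
\end{equation}

Take $e$ to be the last coordinate vector, and let $\s$ be the round metric on $M$. For $s\in\rr$ and $y=(y',y_{n+1})\in M$ define
\[
\Phi(s,y)=\frac{(y',\sinh s)}{\psi(s,y)},\qquad \psi(s,y)=\cosh s+y_{n+1}\ge1.
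\]
This is the Mercator map $(s,y)\mapsto(y',\sinh s,y_{n+1})/\cosh s\in\bar\sph^{n+1}_+$ followed by the stereographic projection $(\xi,\zeta)\mapsto\xi/(1+\zeta)$. These maps are conformal, with factors $1/\cosh s$ and $1/(1+\zeta)$. Thus $\Phi$ identifies $\rr\times M$ with $\bar\bb^{n+1}\setminus\{\pm e\}$, and the Euclidean metric becomes $\psi^{-2}(ds^2+\s)$. At $x=\Phi(s,y)$ we have
\begin{equation}\label{coord}
\phi=\frac{\sinh s}{\psi},\qquad \frac{1+|x|^2}{2}=\frac{\cosh s}{\psi},\qquad
\p_s\Phi=\frac{\cosh s}{\psi}\,e-\frac{\sinh s}{\psi}\,x=-X.
\end{equation}
In particular the slice $\{s=c\}$ has the equation $2\phi=(1+|x|^2)\tanh c$. It is $C_\infty(e)$ if $c=0$, and otherwise one of the caps $C_r^\pm(e)$ with $r=1/|\sinh c|$.

A star-shaped hypersurface misses the zeros $\pm e$ of $X$ and is transversal to $X=-\p_s$. Its projection to $M$ is a local diffeomorphism taking boundary to boundary, hence a covering, hence a diffeomorphism. So it is a graph $\{s=\g(y)\}$, and it encloses $\{s>\g\}$. Put $v=\sqrt{1+|\n^\s\g|^2}$. On any graph, with $\psi=\psi(\g(y),y)$,
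\begin{equation}\label{graph}
\nu=\frac\psi v(\n^\s\g-\p_s),\qquad u=\frac1{\psi v},\qquad dA=\frac{v}{\psi^n}\,d\s.
\end{equation}
Thus every graph is star-shaped. It has free boundary exactly when $\p_\eta\g=0$ on $\p M$, where $\eta$ is the outer conormal of $M$.

\begin{prop}\label{reduction}
The graphs of $\g(\cdot,t)$ have free boundary and move with normal velocity $n\phi-Hu$ if and only if
\begin{equation}\label{scalar}
\frac{\p_t\g}{\psi^{n+1}}=\dv_\s\Big(\frac{\n^\s\g}{\psi^nv}\Big)\quad\text{in }M,\qquad \p_\eta\g=0\quad\text{on }\p M.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{graph}, $X^\top=-v^{-2}(\n^\s\g+|\n^\s\g|^2\p_s)$, which projects to the vector field $-v^{-2}\n^\s\g$ on $M$. Taking its divergence with respect to $dA$ and using \eqref{speed}, we get
\[
n\phi-Hu=-\frac{\psi^n}{v}\dv_\s\Big(\frac{\n^\s\g}{\psi^nv}\Big).
\]
The normal velocity of the graphs is $-u\,\p_t\g=-\p_t\g/(\psi v)$.
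\end{proof}

Equation \eqref{scalar} can also be written as
\begin{equation}\label{scalar2}
\p_t\g=\dv_\s\Big(\frac\psi v\n^\s\g\Big)-\frac{n+1}{v}\,\s(\n^\s\psi,\n^\s\g).
\end{equation}
It has the form $\p_t\g=\dv_\s a(y,\g,\n^\s\g)+b(y,\g,\n^\s\g)$, with $a(y,s,p)$ and $b(y,s,p)$ smooth and $\p a/\p p$ positive definite, and the boundary condition is the conormal one, $\s(a,\eta)=0$. We use two classical facts about such problems; see \cite[Chapters IV, V]{LSU} and \cite[Chapter XIII]{Lie}.
\begin{itemize}
\item[(P1)] For smooth initial data $\g_0$ satisfying the boundary condition, there is a unique solution on a maximal interval $[0,T)$. It is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$.
\item[(P2)] If $\g$ and $\n^\s\g$ are bounded on $M\times[0,T)$, then $T=\infty$ and $\sup_{t\ge1}\|\g(\cdot,t)\|_{C^k(M)}<\infty$ for every $k$.
\end{itemize}

\begin{remark}\label{param}
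The hypersurfaces solving \eqref{flow} are understood to have the regularity in (P1), and their parametrization is recovered in the usual way. The map $x(\cdot,t)=\Phi(\g(\chi_t,t),\chi_t)$ moves normally exactly when
\[
\p_t\chi_t=Y(\chi_t,t),\qquad Y=-v^{-2}(\p_t\g)\n^\s\g.
\]
The field $Y$ is tangent to $\p M$ and smooth for $t>0$. Near $t=0$ we have the integrable bound $|\n^\s Y|\le Ct^{-1/2}$, by the Schauder estimate for the linear Neumann problem satisfied by the bounded function $\p_t\g$. Hence $x_0$ determines the diffeomorphisms $\chi_t$ of $M$ uniquely. Since no higher compatibility conditions are imposed on $x_0$, smoothness of $x$ for $t>0$ is meant after one time-independent change of parameter, namely $\chi_{t_0}^{-1}$ for any fixed $t_0>0$.
\end{remark}

\section{A priori estimates}

Let $\g_0$ be the graph function of $x_0$, and let $\g$ be the solution of \eqref{scalar} given by (P1). Set $K=1+\cosh(\max_M|\g_0|)$.

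\begin{prop}\label{C0}
For $t\in[0,T)$ we have $\min\g_0\le\g\le\max\g_0$. Consequently $1\le\psi\le K$ and $-\<X,e\>\ge K^{-2}$ on $\Sigma_t$.
\end{prop}

\begin{proof}
When expanded, \eqref{scalar2} reads $\p_t\g=a^{ij}\g_{ij}+b^i\g_i$ with $(a^{ij})>0$. The maximum principle for the Neumann problem gives the bounds on $\g$, and hence on $\psi$. By \eqref{coord},
\[
-\<X,e\>=\frac{1+|x|^2}{2}-\phi^2=\frac{1+y_{n+1}\cosh\g}{\psi^2}\ge\frac1{K^2}.\qedhere
\]
\end{proof}

\begin{prop}\label{evol}
Along \eqref{flow}, the identity \eqref{key} holds for $t>0$. On $\p\Sigma_t$ we have $\n_\mu u=u$, where $\mu=x$ is the outer conormal.
\end{prop}

\begin{proof}
Let $\cL=\p_t-u\Delta$ and $|A|^2=\sum\kappa_i^2$. The standard formulas $\Delta x=-H\nu$, $\Delta\nu=\n H-|A|^2\nu$ and $\p_t\nu=-\n(n\phi-Hu)$ give
\[
\cL x=n\phi\,\nu,\qquad \cL\nu=H\n u-ne^\top+u|A|^2\nu.
\]
By the chain rule and \eqref{DX},
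\[
\cL X=D_{\cL x}X-u\sum_iD^2X(\tau_i,\tau_i)=n\phi\,D_\nu X-2ue^\top+nue.
\]
Using $\<D_ZX,Z\>=\phi$ for $Z=\nu$ and $Z=\tau_i$, we obtain
\begin{align*}
\cL u&=\<\cL X,\nu\>+\<X,\cL\nu\>-2u\sum_i\<D_{\tau_i}X,\kappa_i\tau_i\>\\
&=n\phi^2+nu\<e,\nu\>+H\<X,\n u\>-n\<X,e^\top\>+u^2|A|^2-2u\phi H.
\end{align*}
This is \eqref{key}, because $u^2|A|^2-2u\phi H+n\phi^2=\sum(u\kappa_i-\phi)^2$ and $\<X,e^\top\>=\<X,e\>-u\<e,\nu\>$.

Differentiating $\<x,\nu\>=0$ along $\p\Sigma_t$ shows that $\mu$ is a principal direction. On $\p\Sigma_t$ the vector $X=\phi x-e$ is orthogonal to $\mu$, so $\<X,D_\mu\nu\>=0$. Therefore
\[
\n_\mu u=\<D_\mu X,\nu\>=\<2\phi x-e,\nu\>=-\<e,\nu\>=u.\qedhere
\]
\end{proof}

\begin{prop}\label{C1}
For $t\in[0,T)$ we have
\[
u\ge\delta:=\min\Big\{\min_{\Sigma_0}u,\ \frac1{2K^2}\Big\},\qquad\text{and hence}\qquad v=\frac1{\psi u}\le\frac1\delta.
\]
\end{prop}

\begin{proof}
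By \eqref{graph}, $u$ is positive. Let $t_1<T$, and suppose that the minimum of $u$ over $M\times[0,t_1]$ is attained at a positive time. The minimum point is not on $\p M$, since $\n_\mu u=u>0$ there. So at this point $\n u=0$ and $(\p_t-u\Delta)u\le0$. Then \eqref{key} and Proposition \ref{C0} give $0\ge nK^{-2}-2nu$.
\end{proof}

\section{Exponential convergence}

Let $c\in[\min\g_0,\max\g_0]$ be the unique number for which the slice $\{s=c\}$ encloses the same volume as $x_0$. The Euclidean volume element is $dV=\psi(s,y)^{-n-1}ds\,d\s$. Integrals in $s$ below are oriented.

\begin{prop}\label{decay}
The enclosed volume is constant, and
\[
\|\g(\cdot,t)-c\|_{L^2(M)}\le Ce^{-\lambda t},\qquad \lambda=n\delta K^{-n}.
\]
\end{prop}

\begin{proof}
The difference of the volumes enclosed by $\{s=c\}$ and by $\Sigma_t$ is $\int_M\int_c^\g dV$. Its derivative $\int_M\psi^{-n-1}\p_t\g\,d\s$ vanishes by \eqref{scalar} and the divergence theorem. Thus
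\begin{equation}\label{vol}
\int_M\int_c^\g dV=0\qquad\text{for all }t.
\end{equation}
Consider the energy
\[
E(t)=\int_M\int_c^\g(s-c)\,dV\ \ge\ \frac1{2K^{n+1}}\int_M(\g-c)^2d\s.
\]
By \eqref{scalar}, an integration by parts, and Propositions \ref{C0} and \ref{C1},
\[
E'(t)=\int_M(\g-c)\frac{\p_t\g}{\psi^{n+1}}\,d\s=-\int_M\frac{|\n^\s\g|^2}{\psi^nv}\,d\s
\le-\frac{\delta}{K^n}\int_M|\n^\s\g|^2d\s.
\]
Let $m$ be the average of $\g(\cdot,t)$ over $(M,\s)$. By \eqref{vol}, the integrand $s-c$ in $E$ may be replaced by $s-m$, so that
\[
E(t)=\int_M\int_m^\g(s-m)\,dV-\int_M\int_m^c(s-m)\,dV.
\]
The last integral is nonnegative, and $\psi\ge1$. The Poincar\'e inequality on the hemisphere, whose first nonzero Neumann eigenvalue is $n$, now gives
\[
E(t)\le\frac12\int_M(\g-m)^2d\s\le\frac1{2n}\int_M|\n^\s\g|^2d\s.
\]
Hence $E'\le-2\lambda E$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
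By Propositions \ref{C0} and \ref{C1} and (P2), $\g$ exists for all time and is bounded in every $C^k(M)$ for $t\ge1$. By Proposition \ref{reduction} and Remark \ref{param}, it defines a solution of \eqref{flow}. Any other solution with the same initial data agrees with this one as long as it is star-shaped, by (P1). Since $u\ge\delta$ during that time, it cannot cease to be star-shaped. This proves uniqueness.

Given $k$, choose an integer $l>k+n/2$. Sobolev embedding, interpolation and Proposition \ref{decay} yield, for $t\ge1$,
\[
\|\g-c\|_{C^k}\le C\|\g-c\|_{W^{l,2}}\le C\|\g-c\|_{L^2}^{1/2}\|\g-c\|_{W^{2l,2}}^{1/2}\le C_ke^{-\lambda t/2}.
\]
The field $Y$ of Remark \ref{param} then decays exponentially in every $C^k$ as well. By Gronwall's inequality its flow $\chi_t\circ\chi_1^{-1}$ converges in the same sense to a diffeomorphism of $M$. Therefore $x(\cdot,t)$ converges, exponentially fast in every $C^k$, to an embedding of the slice $\{s=c\}$. This slice is the spherical cap or flat ball that encloses the same volume as $x_0$.
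\end{proof}

\end{document}
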